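\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\lto}{\longrightarrow}
\newcommand{\rto}{\dashrightarrow}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\tors}{\mathbf{Tors}}
\newcommand{\gerb}{\mathbf{Gerb}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Isom}{Isom}

\title{Rational objects of gerbes and Deligne line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth projective family of curves $\pi\colon X\to S$ over a smooth variety, and two line bundles $L$, $M$ on $X$. By a theorem of Aldrovandi and Ramachandran, integrating the $\cK_2$-gerbe $G_{L,M}$ along the fibers of $\pi$ yields Deligne's line bundle $\sym{L,M}$.

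We give a short proof. Every $\cK_2$-gerbe has an object outside codimension two, and such objects serve as rational sections of its fiber integral. Rational sections $l$, $m$ with disjoint divisors determine a global object of $G_{L,M}$, which corresponds to Deligne's symbol $\sym{l,m}$. The resulting isomorphism is natural and respects bi-additivity and symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$, a smooth $F$-variety $S$, and a smooth projective morphism $\pi\colon X\to S$ of relative dimension one. To two line bundles $L$ and $M$ on $X$, Deligne \cite{SGA4,Det} attaches a line bundle $\sym{L,M}$ on $S$. This defines a symmetric bi-additive functor
\[
  \Psi_{X/S}\colon \tors_X(\Gm)\times\tors_X(\Gm)\lto\tors_S(\Gm)\,,
\]
which lifts the operation of intersecting two divisor classes and pushing the result down to $S$. The intersection lies in $\CH^2(X)$, and the Bloch--Quillen formula identifies this group with the group $H^2(X,\cK_2)$ of classes of $\cK_2$-gerbes. Aldrovandi and Ramachandran showed that the two steps can be lifted separately. The purpose of this note is to give a simpler proof of their theorem.\footnote{In \cite{AR2} the statement is attributed, as a conjecture, to M.~Patnaik.}

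\begin{theorem}[{\cite[Theorem 1]{AR2}}]\label{main}
Up to natural isomorphism, $\Psi_{X/S}$ is the composite
\[
  \tors_X(\Gm)\times\tors_X(\Gm)\overset{\cup}{\lto}\gerb_X(\cK_2)
  \xrightarrow{\ \int_\pi\ }\tors_S(\Gm)\,,
\]
where $\cup$ is bi-additive and $\int_\pi$ is additive. On isomorphism classes, these functors induce the intersection product and $\pi_*\colon\CH^2(X)\to\CH^1(S)$.
\end{theorem}

As in \cite{AR2}, the factorization is divided into three statements. Write $G_{L,M}$ for the Heisenberg gerbe of \cite{AR1}, whose definition is recalled in \S\ref{heis}.

\begin{theorem}\label{cup}
For every smooth variety $Y$ over $F$, the rule $L\cup M=G_{L,M}$ is a symmetric bi-additive functor $\tors_Y(\Gm)\times\tors_Y(\Gm)\to\gerb_Y(\cK_2)$.
\end{theorem}

We view $G_{L,M}$ as a quotient stack. Each of the required equivalences is then given by a one-line formula.

\begin{theorem}\label{int}
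There is a canonical additive functor $\int_\pi\colon\gerb_X(\cK_2)\to\tors_S(\Gm)$.
\end{theorem}

A line bundle can be recovered from its rational sections and their divisors, and we treat a gerbe in the same way. An object $g$ of a gerbe $\cG$ defined outside codimension two has a cycle $z(g)$ of codimension two. The line bundle $\int_\pi\cG$ has, for each such $g$, a rational section $\sym{g}$ with divisor $\pi_*z(g)$.

\begin{theorem}\label{comp}
There is an isomorphism $\sym{L,M}\cong\int_\pi G_{L,M}$, natural in $L$ and $M$ and compatible with the bi-additivity and symmetry of the two sides.
\end{theorem}

The gerbe $G_{L,M}$ is trivialized wherever one of $L$, $M$ is. Two rational sections $l$, $m$ with disjoint divisors therefore give a global object $g_{l,m}$, and the isomorphism is $\sym{l,m}\mapsto\sym{g_{l,m}}$. Deligne's relations follow from one identity in the Heisenberg group.

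The proof in \cite{AR2} obtains bi-additivity from maps of Eilenberg--Mac~Lane objects. It defines $\int_\pi$ by lifting the low-degree Leray sequence to stacks, and this requires $R^2\pi_*\cK_2=0$, proved there with the Bloch--Quillen formula and by moving cycles. The comparison is then a \v{C}ech computation of classes in $H^1(S,\Gm)$. None of these steps is needed here. We use three classical properties of tame symbols and norms (Proposition~\ref{facts}), all of which also underlie the norm map of \cite{AR2}. The Bloch--Quillen formula enters only for the last sentence of Theorem~\ref{main}, whose statement depends on it. Our functors are those of \cite{AR2}; see \S\ref{heis} and Remark~\ref{same}.

Several of the ideas have earlier sources. The closest is \cite{AR1}, where the Heisenberg gerbe of two divisors is identified with the Gersten gerbe of their intersection, and the latter is shown to be trivial away from that cycle. Lemma~\ref{key} is an explicit form of this identification. The link between the Heisenberg group and the tame symbol is classical; see \cite{Tame} and the references in \cite{AR1}. Obtaining line bundles by pushing forward the end of the Gersten complex is the idea of Franke's Chow categories \cite{Franke}, and Bloch's biextension \cite{Bloch} is a related construction, compared with $K$-cohomology by Gorchinskiy \cite{Gor}. Gaitsgory \cite{Gai} constructs traces of $\cK_2$-gerbes trivialized away from sections of a constant family of curves over a smooth base. For other descriptions of Deligne's pairing by local symbols, see \cite{Dolce,Osipov}. What we add is the definition of $\int_\pi$ by rational objects, and the direct comparison that it allows.

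\subsection*{Organization}
Section~\ref{prelim} states the facts we take from the literature. Theorems~\ref{int}, \ref{cup} and~\ref{comp} are proved in sections~\ref{integration}, \ref{cupsec} and~\ref{comparison}, respectively, and the proof of Theorem~\ref{main} is completed in \S\ref{classes}.

\subsection*{Notations}
The topology is the Zariski topology, and $\cK_2$ is the sheaf associated with $U\mapsto K_2(U)$, written additively. We identify a line bundle with its $\Gm$-torsor of generators and write tensor products by juxtaposition. Rational sections are nonzero. The set of points of codimension one of $W$ is $W^{(1)}$, and $v_x$ is the valuation at such a point.

In a $\cK_2$-gerbe each sheaf $\Isom(g,h)$ is a $\cK_2$-torsor, and $(\psi'+t')\circ(\psi+t)=\psi'\circ\psi+(t+t')$. Morphisms of gerbes are the identity on the band, hence are equivalences. The Baer sum $\cG\boxplus\cG'$ is the stack associated with the prestack whose objects are pairs $g\boxplus g'$ and whose sheaves of arrows are the Baer sums of the torsors of arrows in $\cG$ and $\cG'$.

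We assume that $S$ and $X$ are irreducible. In general one works on each component of $S$, and both $\sym{L,M}$ and $\int_\pi$ are tensor products over the components of $X$.

\section{Symbols, norms and Deligne's construction}\label{prelim}

\subsection{Tame symbols and norms}
For $W\subset X$ open, put $C(W)=\bigoplus_{x\in W^{(1)}}k(x)^*$, written multiplicatively, and let $Z^2(W)$ be the group of cycles of codimension two. Taking the divisor of each component gives $\dv\colon C(W)\to Z^2(W)$. The tame symbols $\partial_x\colon K_2(F(X))\to k(x)^*$ give $\partial\colon K_2(F(X))\to C(X)$. We normalize them so that
\[
  \partial_x\{a,b\}=a(x)^{v_x(b)}\qquad\text{if $a$ is a unit at $x$.}
\]
Finally, define $N\colon C(X)\to F(S)^*$ by $N(c)=\prod_x N_{k(x)/F(S)}(c_x)$, the product being over the closed points of the generic fiber of $\pi$.

\begin{proposition}\label{facts}
Let $t\in K_2(F(X))$ and $c\in C(X)$.
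\begin{enumerate}
\item[(a)] $\partial_x$ is trivial on the image of $K_2(\cO_{X,x})$, and $\dv\partial t=0$.
\item[(b)] $N(\partial t)=1$.
\item[(c)] $\dv N(c)=\pi_*\dv c$.
\end{enumerate}
\end{proposition}

Part (a) says that the Gersten sequence is a complex; see \cite[\S7.5]{Quillen} and \cite[Lemma 3.3]{Rost}. Part (b) is Weil reciprocity on the generic fiber \cite[Proposition 2.2]{Rost}. Part (c) is \cite[Proposition 1.4]{Fulton}.

\subsection{Deligne's functor}\label{deligne}
A pair $(l,m)$ of rational sections of $L$ and $M$ is \emph{admissible} over an open set $V\subset S$ if, in $\pi^{-1}(V)$, the supports of $\dv l$ and $\dv m$ are disjoint and finite over $V$. Their components are then relative effective Cartier divisors \cite[Tag 062Y]{Stacks}. For a divisor $D=\sum n_x\overline{\{x\}}$ and a function $f$ that is a unit at each $x$ with $n_x\neq0$, put $f(D)=N\bigl((f(x)^{n_x})_x\bigr)$. When $D$ is a relative effective Cartier divisor along which $f$ is a unit, this is $N_{D/S}(f|_D)$.

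Deligne's line bundle is defined by generators and relations \cite[\S6]{Det}; see also \cite[\S4]{Osipov}. A pair admissible over $V$ gives a generator $\sym{l,m}$ of $\sym{L,M}$ over $V$, compatibly with restriction, and
\begin{equation}\label{relations}
  \sym{fl,m}=f(\dv m)\,\sym{l,m}\,,\qquad \sym{l,fm}=f(\dv l)\,\sym{l,m}
\end{equation}
whenever the pairs involved are admissible. Isomorphisms of $L$ and $M$ act by transporting $l$ and $m$. Bi-additivity and symmetry are given by
\begin{equation}\label{structure}
  \sym{l,m}\otimes\sym{l',m}\mapsto\sym{ll',m}\,,\qquad
  \sym{l,m}\otimes\sym{l,m'}\mapsto\sym{l,mm'}\,,\qquad
  \sym{l,m}\mapsto\sym{m,l}\,.
\end{equation}
The following standard lemma supplies admissible pairs.

\begin{lemma}\label{position}
Let $s\in S$, and let $D\subset X$ be a closed set whose intersection with the fiber $X_s$ is finite. Every line bundle $M$ has a rational section $m$ such that, over a neighborhood of $s$, the support of $\dv m$ is finite and disjoint from $D$.
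\end{lemma}

\begin{proof}
Let $T$ consist of $D\cap X_s$ and the generic points of $X_s$. Since $\pi$ is projective, this finite set lies in an affine open set. Line bundles on semilocal rings are trivial, so $M$ has a generator $m$ near $T$. The support of $\dv m$ meets $X_s$ in a finite set disjoint from $D$. As $\pi$ is proper, finiteness and disjointness persist over a neighborhood of $s$.
\end{proof}

Applying the lemma twice, first with $D$ empty, gives a pair admissible near $s$. If $(l,m)$ and $(l',m')$ are two such pairs, it also gives $m''$ such that all of
\begin{equation}\label{chain}
  (l,m)\,,\quad(l,m'')\,,\quad(l',m'')\,,\quad(l',m')
\end{equation}
are admissible near $s$.

\section{Fiber integration of gerbes and rational objects}\label{integration}

Throughout this section $\cG$ is a $\cK_2$-gerbe on $X$.

\subsection{Rational objects}
A \emph{rational object} of $\cG$ is an object defined over an open set whose complement has codimension at least two.

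\begin{lemma}\label{exist}
The gerbe $\cG$ has a rational object.
\end{lemma}

\begin{proof}
Take an object $g$ over a nonempty open set $U$. Only finitely many points of $X^{(1)}$ lie outside $U$, so it is enough to extend $g$ across one such point $x$. Choose an object $e$ over a neighborhood $W$ of $x$, and an isomorphism $g\cong e$ over a nonempty open set $U'\subset U\cap W$. The only points specializing to $x$ are $x$ and the generic point of $X$, and neither lies in $U\setminus U'$. Hence $x$ is not in the closure of $U\setminus U'$. After removing this closure from $W$, we have $U\cap W=U'$, and $g$ and $e$ glue.
\end{proof}

\subsection{Residues and cycles}
Let $g$ and $h$ be objects over nonempty open sets $U$ and $W$. A \emph{rational isomorphism} $\phi\colon g\rto h$ is a germ of $\Isom(g,h)$ at the generic point of $X$. These germs form a torsor under $K_2(F(X))$. For $x\in(U\cap W)^{(1)}$, choose an isomorphism $\psi\colon g\to h$ near $x$, write $\phi=\psi+t$, and define the \emph{residue}
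\[
  \partial_x\phi=\partial_xt\,.
\]
By Proposition~\ref{facts}(a) it does not depend on $\psi$. It is trivial when $\phi$ extends to a neighborhood of $x$, which is the case for all but finitely many $x$. We obtain $\partial\phi\in C(U\cap W)$, and the definition gives
\begin{equation}\label{rules}
  \partial(\phi+t)=\partial\phi\cdot\partial t\,,\qquad
  \partial(\phi'\circ\phi)=\partial\phi'\cdot\partial\phi
\end{equation}
wherever the objects involved are defined.

Now let $g$ be a rational object. For an object $e$ over $W$ and $\phi\colon e\rto g$, the residue $\partial\phi$ is defined on all of $W^{(1)}$. The cycle $\dv\partial\phi\in Z^2(W)$ is independent of $\phi$, by \eqref{rules} and Proposition~\ref{facts}(a). It is compatible with restriction and depends only on the isomorphism class of $e$. Any two objects are locally isomorphic, so these cycles glue to a cycle $z(g)\in Z^2(X)$:
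\[
  z(g)|_W=\dv\partial\phi\qquad\text{for }e\in\cG(W),\ \phi\colon e\rto g\,.
\]
Taking $e=g$ shows that $z(g)$ vanishes on the domain of $g$. For a rational isomorphism $\phi\colon g\rto h$ of rational objects, \eqref{rules} gives
\begin{equation}\label{difference}
  z(h)-z(g)=\dv\partial\phi\,.
\end{equation}

\subsection{Proof of Theorem~\ref{int}}
For rational objects $g$ and $h$, choose $\phi\colon g\rto h$ and put
\[
  [h:g]=N(\partial\phi)\in F(S)^*\,.
\]
This is independent of $\phi$ by Proposition~\ref{facts}(b). By \eqref{rules}, \eqref{difference} and Proposition~\ref{facts}(c),
\[
  [k:h]\,[h:g]=[k:g]\,,\qquad \dv[h:g]=\pi_*z(h)-\pi_*z(g)\,.
\]
Consider the expressions $u\sym{g}$, with $u\in F(S)^*$ and $g$ a rational object, subject to
\[
  \sym{h}=[h:g]\,\sym{g}\,.
\]
By Lemma~\ref{exist} and the first identity they form an $F(S)^*$-torsor. By the second identity each of them has a well-defined divisor
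\[
  \dv\bigl(u\sym{g}\bigr)=\dv u+\pi_*z(g)\,.
\]
Define $\int_\pi\cG$ to be the sheaf whose sections over a nonempty open set $V\subset S$ are the expressions whose divisor vanishes on $V$. It is a $\Gm$-torsor because $S$ is regular: divisors are locally principal, and a function without zeros or poles is a unit.

The construction commutes with restriction to open subsets of $S$. Isomorphic objects give the same symbol $\sym{g}$. If $g$ is defined on all of $\pi^{-1}(V)$, then $z(g)$ vanishes there, so $\sym{g}$ generates $\int_\pi\cG$ over $V$.

A morphism of gerbes $\Phi\colon\cG\to\cG'$ preserves residues. Therefore $\sym{g}\mapsto\sym{\Phi g}$ is an isomorphism $\int_\pi\cG\to\int_\pi\cG'$. It respects composition and depends only on the isomorphism class of $\Phi$, so $\int_\pi$ is a functor.

In a Baer sum we have $\partial(\phi\boxplus\phi')=\partial\phi\cdot\partial\phi'$. Hence $z(g\boxplus g')=z(g)+z(g')$ and $[h\boxplus h':g\boxplus g']=[h:g]\,[h':g']$. This gives a natural isomorphism
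\begin{equation}\label{additive}
  \int_\pi\cG\otimes\int_\pi\cG'\lto\int_\pi(\cG\boxplus\cG')\,,\qquad
  \sym{g}\otimes\sym{g'}\longmapsto\sym{g\boxplus g'}\,.
\end{equation}
The associativity and commutativity constraints on both sides merely rebracket and reorder the objects, so \eqref{additive} is compatible with them. \qed

\begin{remark}\label{same}
In \cite{AR2}, the sheaf $\Theta(\cG)$ of isomorphism classes of objects over the sets $\pi^{-1}(V)$ is shown to be an $R^1\pi_*\cK_2$-torsor, and is pushed out along the norm $R^1\pi_*\cK_2\to\Gm$. The norm of a $\cK_2$-torsor $P$ on $\pi^{-1}(V)$ is $N(\partial p)$, where $p$ is a generic section of $P$ and its residues are defined as above. If $h$ is the twist of $g$ by $P$, then $\Isom(g,h)=P$, so this norm is $[h:g]$. Thus $g\mapsto\sym{g}$ is a norm-equivariant map $\Theta(\cG)\to\int_\pi\cG$, and it identifies the functor of \cite{AR2} with ours. We do not use this fact.
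\end{remark}

\section{Gerbes and the cup-product of line bundles}\label{cupsec}

\subsection{The Heisenberg gerbe}\label{heis}
Let $H$ be the sheaf $\Gm\times\Gm\times\cK_2$ on $Y$ with the group law
\begin{equation}\label{law}
  (a,b,t)\,(a',b',t')=(aa',\,bb',\,t+t'+\{a,b'\})\,.
\end{equation}
It is a central extension of $\Gm\times\Gm$ by $\cK_2$. The gerbe $G_{L,M}$ consists of the local liftings of the torsor $L\times M$ to a right $H$-torsor; in other words, it is the quotient stack $[(L\times M)/H]$. This is the gerbe of \cite{AR1,AR2}, since $H$ is the pushout of the Heisenberg group used there along the symbol $\Gm\otimes\Gm\to\cK_2$.

Local generators $l$ of $L$ and $m$ of $M$ give a \emph{standard object} $(l,m)$, namely the trivial $H$-torsor with $1$ mapped to $(l,m)$. The arrows between standard objects are
\[
  (a,b,t)\colon(al,bm)\lto(l,m)\,,
\]
with $t$ arbitrary, and they compose by \eqref{law}.

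\subsection{Proof of Theorem~\ref{cup}}
A gerbe is the stack associated with any locally nonempty full subprestack. Morphisms out of the gerbe, and isomorphisms between them, may therefore be defined and compared on such a subprestack. Using standard objects and their sums, define
\begin{align*}
  \alpha&\colon G_{L,M}\boxplus G_{L',M}\to G_{LL',M}\,,&
  (l,m)\boxplus(l',m)&\mapsto(ll',m)\,,&
  (a,b,t)\boxplus(a',b,t')&\mapsto(aa',b,t+t')\,,\\
  \beta&\colon G_{L,M}\boxplus G_{L,M'}\to G_{L,MM'}\,,&
  (l,m)\boxplus(l,m')&\mapsto(l,mm')\,,&
  (a,b,t)\boxplus(a,b',t')&\mapsto(a,bb',t+t')\,,\\
  \sigma&\colon G_{L,M}\to G_{M,L}\,,&
  (l,m)&\mapsto(m,l)\,,&
  (a,b,t)&\mapsto(b,a,t-\{a,b\})\,.
\end{align*}
In the first two lines, every arrow between the indicated objects has the indicated form, with $t$ and $t'$ determined only through their sum. So $\alpha$ and $\beta$ are well defined. They respect composition because the symbol is bimultiplicative. So does $\sigma$, because
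\[
  \{a,b'\}-\{aa',bb'\}=-\{a,b\}-\{a',b'\}+\{b,a'\}\,.
\]
All three are the identity on the band, hence are equivalences. They are natural for isomorphisms of line bundles, which transport generators and leave $(a,b,t)$ unchanged.

Consider the diagrams expressing the associativity and commutativity of $\alpha$ and of $\beta$, and the diagram comparing the two ways of mapping the sum of the four gerbes $G_{L_i,M_j}$ to $G_{L_1L_2,M_1M_2}$. On sums of standard objects, both routes around each diagram do the same thing: they tensor the generators, multiply the $a$'s, multiply the $b$'s, and add the $t$'s. So each diagram commutes up to a canonical isomorphism. These isomorphisms are coherent, being the identity on such sums. The formulas show in the same way that $\sigma^2$ is the identity and that $\sigma$ exchanges $\alpha$ and $\beta$. \qed

\section{Comparison with Deligne's line bundle}\label{comparison}

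\subsection{The object attached to two sections}
Let $l$ and $m$ be rational sections of $L$ and $M$, and let $U_l$ and $U_m$ be the open subsets of $X$ on which they are generators. Over $U_l$, the standard objects $(l,\mu)$, for local generators $\mu$ of $M$, glue along the arrows $(1,b,0)$; the cocycle condition holds because $b\mapsto(1,b,0)$ is a homomorphism. Over $U_m$, the objects $(\lambda,m)$ glue in the same way along the arrows $(a,1,0)$. Over $U_l\cap U_m$ both results are identified with $(l,m)$. Gluing them gives an object
\[
  g_{l,m}\in G_{L,M}(U_l\cup U_m)\,.
\]
The formulas for $\alpha$, $\beta$ and $\sigma$ carry these gluing data to one another. Hence
\begin{equation}\label{compatible}
  \alpha(g_{l,m}\boxplus g_{l',m})\cong g_{ll',m}\,,\qquad
  \beta(g_{l,m}\boxplus g_{l,m'})\cong g_{l,mm'}\,,\qquad
  \sigma(g_{l,m})\cong g_{m,l}
\end{equation}
wherever the left sides are defined.

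If $\dv l$ and $\dv m$ have no common component, then $g_{l,m}$ is a rational object. The next lemma computes the residues we need.

\begin{lemma}\label{key}
Suppose that $\dv l$ and $\dv m$ have no common component. Let $\lambda$, $\mu$ be generators of $L$, $M$ over $W$, and write $l=a\lambda$, $m=b\mu$. The residue of $\epsilon=(a,b,0)\colon g_{l,m}\rto(\lambda,\mu)$ at $x\in W^{(1)}$ is $a(x)^{-v_x(m)}$, understood to be $1$ if $v_x(m)=0$.
\end{lemma}

\begin{proof}
By \eqref{law},
\[
  \epsilon=(1,b,0)\,(a,1,0)=(a,1,-\{a,b\})\,(1,b,0)\,.
\]
If $v_x(m)=0$, use the first factorization. Near $x$, the arrow $(a,1,0)$ is the identification $g_{l,m}\cong(\lambda,m)$, and $(1,b,0)$ is defined because $b$ is a unit. So $\partial_x\epsilon=1$.

Otherwise $v_x(l)=0$, and we use the second. Near $x$, the arrow $(1,b,0)$ is the identification $g_{l,m}\cong(l,\mu)$, and $(a,1,0)$ is defined because $a$ is a unit. So $\partial_x\epsilon=(\partial_x\{a,b\})^{-1}=a(x)^{-v_x(m)}$.
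\end{proof}

\subsection{Proof of Theorem~\ref{comp}}
Let $(l,m)$ be admissible over $V$. We work over $V$, as we may since $\int_\pi$ commutes with restriction. Then $g_{l,m}$ is defined on all of $\pi^{-1}(V)$, so $\sym{g_{l,m}}$ generates $\int_\pi G_{L,M}$ over $V$. We claim that these generators satisfy \eqref{relations}.

Suppose that $(fl,m)$ is also admissible, and let $\phi=(f,1,0)\colon g_{fl,m}\rto g_{l,m}$. In the notation of Lemma~\ref{key}, $\epsilon\circ\phi=(af,b,0)$. Applying the lemma to both pairs gives $\partial_x\phi=f(x)^{-v_x(m)}$. Therefore $[g_{l,m}:g_{fl,m}]=f(\dv m)^{-1}$, that is,
\[
  \sym{g_{fl,m}}=f(\dv m)\,\sym{g_{l,m}}\,.
\]
This is the first relation. The second is the first relation for $G_{M,L}$, transported by $\sigma$ using \eqref{compatible}.

Each pair admissible over $V$ defines an isomorphism
\[
  \sym{L,M}\big|_V\lto\Bigl(\int_\pi G_{L,M}\Bigr)\Big|_V\,,\qquad
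  \sym{l,m}\longmapsto\sym{g_{l,m}}\,.
\]
By the claim, consecutive pairs in a chain \eqref{chain} define the same isomorphism near $s$. So these local isomorphisms agree on overlaps, and they glue to an isomorphism on $S$.

An isomorphism $(L,M)\to(L',M')$ taking $(l,m)$ to $(l',m')$ takes $g_{l,m}$ to $g_{l',m'}$, which proves naturality. Compatibility with bi-additivity and symmetry can be checked locally on generators. Lemma~\ref{position} lets us choose these so that all pairs in \eqref{structure} are admissible, and then \eqref{additive} and \eqref{compatible} give exactly the rules \eqref{structure}. \qed

\subsection{Proof of Theorem~\ref{main}}\label{classes}
Theorems~\ref{cup}, \ref{int} and~\ref{comp} give the factorization. It remains to identify the induced maps on classes.

The Bloch--Quillen isomorphism $\CH^2(X)\cong H^2(X,\cK_2)$ \cite[\S7.5]{Quillen} sends a cycle $Z$ to the class of its Gersten gerbe $\cC_Z$ \cite[\S\S2.3, 5]{AR1}. This is the stack associated with the following prestack. Its objects over $W$ are the $c\in C(W)$ with $\dv c=Z|_W$, and its arrows $c\to c'$ are the $t\in K_2(F(X))$ with $\partial t=c'/c$ on $W$. (The direction of the arrows fixes the sign of the isomorphism.)

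Off the support of $Z$, the element $1$ is a rational object of $\cC_Z$. For a local object $c$, the element $0$ gives a rational isomorphism $\phi\colon c\rto1$. An isomorphism $\psi\colon c\to1$ near $x$ is an element $t$ with $\partial_xt=c_x^{-1}$, and $\phi=\psi-t$. Thus $\partial\phi=c$ and $z(1)=Z$. Every gerbe is equivalent to some $\cC_Z$, so by \eqref{difference} the class of any gerbe in $\CH^2(X)$ is that of $z(g)$, for any rational object $g$.

Since $\dv\sym{g}=\pi_*z(g)$, the functor $\int_\pi$ induces $\pi_*$. Finally, choose $l$ and $m$ whose divisors have no common component. Lemma~\ref{key} gives
\[
  z(g_{l,m})|_W=\dv\partial(\epsilon^{-1})
  =\sum_{v_x(m)\neq0}v_x(m)\,\dv a(x)=(\dv l\cdot\dv m)|_W\,,
\]
so $\cup$ induces the intersection product. \qed

\end{document}
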